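# Sharp null bounds for the covariance test along the lasso path

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariance statistic of Lockhart, Taylor, Tibshirani and Tibshirani (2014) tests a variable as it enters the lasso path. Its exponential null limit was proved under several conditions on the predictor matrix and, after the first step, under convergence of the selected model to a fixed one. We give a finite-sample theory that needs only general position. Given that the path adds a specified variable to a specified model for which the null holds, the tail of the statistic is at most $\max\{e^{-t},\mathbb P(\chi^2_1>t)\}$. This holds anywhere on the path, with deletions allowed, and is optimal at every $t$. The statistic is evaluated here at the next knot of the full or the reduced path, whichever comes first. This changes nothing under the sign condition of the original theory, and is unnecessary under the global null. We also characterize when the limit is $\operatorname{Exp}(1)$. At the first step, with standardized predictors, this happens if and only if the Gaussian width $w$ of the predictors diverges, and the error has exact order $w^{-2}$. Three counterexamples show that the natural strengthenings are false.

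## 1. Introduction

Let $y\in\mathbb R^n$ be an outcome vector and $X\in\mathbb R^{n\times p}$ a matrix of predictors, with
$$y=\mu+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I).$$
The linear model is the case $\mu=X\beta^*$, and the global null is $\mu=0$. The lasso [Tibshirani (1996)] estimates $\beta^*$ by
$$\hat\beta(\lambda)=\operatorname*{argmin}_{\beta\in\mathbb R^p}\ \tfrac12\|y-X\beta\|_2^2+\lambda\|\beta\|_1 .$$
Throughout, the columns of $X$ are nonzero and in general position, so the solution is unique [Tibshirani (2013)]. We take $\sigma$ as known and rescale so that $\sigma=1$.

Lockhart, Taylor, Tibshirani and Tibshirani (2014), henceforth LTTT, introduced the covariance statistic $T_k$ for the variable entering at step $k$ of the path. Their Theorem 2 gives $T_1\to\operatorname{Exp}(1)$ under the global null, provided there are sets of weakly dependent columns of size much larger than $\log p$. Their main result, Theorem 3, gives $\limsup\mathbb P(T_k>t)\le e^{-t}$ at a general step. It assumes that the model before step $k$ converges to a fixed model containing the truth. It also assumes strong irrepresentability, comparable residual variances, and three further correlation conditions on large sets of columns.

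One would like to say simply that, in any high-dimensional problem, the statistic is asymptotically no larger than $\operatorname{Exp}(1)$ whenever the null holds. We show that this is false, and we find the best bound that is true without conditions on the design. It is
$$\Psi(t)=\max\{e^{-t},\ \mathbb P(\chi_1^2>t)\}.\tag{1}$$
Our main result, Theorem 2, proves this bound in finite samples, conditionally on the hypothesis being tested. It needs no irrepresentability, no lower bound on the signal and no limiting model. It also gives a necessary and sufficient condition for an $\operatorname{Exp}(1)$ limit. In the setting of LTTT's main theorem, all of their design conditions can be replaced by the divergence of one Gaussian width (Theorem 3).

Section 2 defines the test, gives the representation on which everything rests, and reviews related work. Section 3 treats the first step, a general step, a fixed limiting model and the global null. Section 4 gives the counterexamples, and Section 5 states what remains open. Proofs are in the Appendix.

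## 2. Testing along the lasso path

### 2.1. The covariance statistic

We absorb signs into the columns. Let $\mathcal X=\{\pm X_1,\dots,\pm X_p\}$. A *model* is a linearly independent set $A\subset\mathcal X$, that is, an active set together with its signs. Write $X_A$ for the matrix of these signed columns and $P_A$ for the projection onto their span. Let
$$u_A=X_A(X_A^TX_A)^{-1}\mathbf 1,$$
the unique vector in that span with $\langle b,u_A\rangle=1$ for all $b\in A$. For $A=\varnothing$, both $P_A$ and $u_A$ are zero. The coefficients and residual associated with $A$ are
$$\beta_A(\lambda)=(X_A^TX_A)^{-1}(X_A^Ty-\lambda\mathbf 1),\qquad r_A(\lambda)=(I-P_A)y+\lambda u_A .$$
Define two open intervals,
$$\mathcal I_A=\{\lambda>0:\beta_A(\lambda)>0\},\qquad \mathcal J_A=\{\lambda>0:\langle b,r_A(\lambda)\rangle<\lambda\ \text{ for all } b\in\mathcal X\setminus A\}.$$
The first depends only on $P_Ay$, and the second only on $(I-P_A)y$.

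The lasso path is continuous and piecewise linear, with knots $\lambda_1>\lambda_2>\cdots$ [Efron et al. (2004)]. We put $\lambda_k=0$ if there are fewer than $k$ knots. By the KKT conditions, the segment of the path spent in model $A$ is $\mathcal I_A\cap\mathcal J_A$, so no model is visited twice. Almost surely each step adds or deletes one column (Appendix A.1).

Suppose that step $k$ adds the column $a$ to the model $A$. The *reduced path* is the lasso path computed from the columns in $A$ alone. Let $\hat y(\lambda)$ and $\tilde y(\lambda)$ be the fitted values of the full and reduced paths. The covariance statistic is
$$T_k=\langle y,\ \hat y(\lambda_{k+1})-\tilde y(\lambda_{k+1})\rangle .$$
We set $T_k=0$ if step $k$ is not an entry.

Let $\tilde\lambda_k$ be the first knot of the reduced path below $\lambda_k$, or $0$ if there is none. LTTT work on events where $\tilde\lambda_k\le\lambda_{k+1}$, which we call the *sign condition*. To avoid assuming it, we define
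$$\lambda_k^\circ=\max\{\lambda_{k+1},\tilde\lambda_k\},\qquad T_k^\circ=\langle y,\ \hat y(\lambda_k^\circ)-\tilde y(\lambda_k^\circ)\rangle .$$
Thus $T_k^\circ=T_k$ whenever the sign condition holds. We also use the classical chi-squared statistic, the drop in residual sum of squares
$$R_k=\|(P_{A\cup\{a\}}-P_A)y\|_2^2 .$$

### 2.2. What do we condition on?

The null hypothesis at an entry concerns the random model $A$, so a guarantee must be conditional. We condition on the *transition*
$$E(A,a)=\{\text{at some step, the path moves from } A \text{ to } A'=A\cup\{a\}\}.$$
This event says which hypothesis is tested and which variable prompted the test. It does not say how the path reached $A$, or after how many steps. A transition occurs at most once. We write $\lambda_*,\lambda^\circ,T,T^\circ,R$ for the values of $\lambda_k,\lambda_k^\circ,T_k,T_k^\circ,R_k$ at the step where it occurs.

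For a model $A'=A\cup\{a\}$, put
$$\eta=\frac{(I-P_A)a}{\|(I-P_A)a\|_2},\qquad \omega=\frac{1-\langle a,u_A\rangle}{\|(I-P_A)a\|_2},\qquad Z=\langle\eta,y\rangle .$$
We call the transition *null* if $\langle\eta,\mu\rangle\le0$. This includes the null hypothesis of LTTT, that $A$ contains every truly active variable, since then $\mu\in\operatorname{span}(A)$. It does not require a linear model.

### 2.3. An alternate expression for a transition

The key observation is that a transition can be described without its history. It asks for positive coefficients in the smaller model and for the residual constraints of the larger one, and neither requirement involves $Z$ except through the location of the knot.

**Lemma 1.** *If $\omega\le0$, then $E(A,a)$ has probability zero. If $\omega>0$, then almost surely*
$$E(A,a)=\{Z/\omega\in\mathcal I_A\cap\mathcal J_{A'}\}.$$
*Write $\omega(\mathcal I_A\cap\mathcal J_{A'})=(L,U)$. Given $E(A,a)$ and $y-Z\eta$, the variable $Z$ is $N(\langle\eta,\mu\rangle,1)$ truncated to $(L,U)$. On $E(A,a)$,*
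$$\lambda_*=Z/\omega,\qquad R=Z^2,\qquad 0\le T^\circ=Z(Z-\omega\lambda^\circ)\le Z(Z-L).$$

### 2.4. Related work

The knot form of the statistic, and the idea of conditioning on everything orthogonal to one Gaussian coordinate, come from LTTT. At the first step, Taylor, Loftus and Tibshirani (2016) turn this into an exactly uniform $p$-value. Our Theorem 1 starts from the same representation. Lee et al. (2016) develop truncated normal inference at a fixed $\lambda$. The principle of conditioning on the selected hypothesis is developed by Fithian, Sun and Taylor (2014).

For later steps, Tibshirani et al. (2016) condition on the whole sequence of selected variables. Their tests are exact, but the truncation limits need not be neighboring knots. Their spacing test uses an approximation to the selection event, and they relate it asymptotically to the covariance test. The closest work to ours is Azaïs and De Castro (2022). They find the exact joint law of the knots of least angle regression given the selected sequence, provided the models along that sequence satisfy an irrepresentable condition. Conditioning on one transition removes this condition and allows deletions. Example 2 shows that some such condition is needed if one conditions on the sequence. Fithian et al. (2015) and Gregory and Nordman (2026) give other inferential procedures along the path, based on different statistics.

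Bühlmann, Meier and van de Geer (2014) asked how the theory of LTTT should be corrected when the selected model does not converge. Theorem 2 and Example 2 give a positive and a negative answer, depending on what is conditioned on.

## 3. A general predictor matrix $X$

Write $\phi$ and $\bar\Phi$ for the standard normal density and tail. For $t>0$ and $z\ge0$, let
$$v=v(t,z)=\frac{z+\sqrt{z^2+4t}}2,\qquad g_t(z)=\frac{\exp\{-t+t^2/(2v^2)\}}{1+t/v^2}.\tag{2}$$
Note that $g_t(z)\to e^{-t}$ as $z\to\infty$. The next lemma contains all that we need about truncated normal variables.

**Lemma 2.** *Let $Z$ be $N(m,1)$ truncated to $(L,U)$, where $m\le0\le L<U\le\infty$. Let $W=Z(Z-L)$. For all $t,z>0$:*

*(a) $\mathbb P(W>t)\le\mathbb E\,g_t(Z)$, with equality if $m=0$ and $U=\infty$;*

*(b) $\mathbb P(W>t)\le\Psi(t)$;*

*(c) $\mathbb P\{W-W^2/(2Z^2)>t\}\le e^{-t}$, and $\mathbb P(W>t,\ Z\ge z)\le\exp\{-t+t^2/(2z^2)\}$.*

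### 3.1. The first step, $k=1$

Define the Gaussian width of the predictors by
$$w=\mathbb E\|X^T\varepsilon\|_\infty .$$
For unit norm columns, the law of $T_1=\lambda_1(\lambda_1-\lambda_2)$ is an explicit transform of the law of $\lambda_1$ alone. This settles when, and how fast, it becomes exponential.

**Theorem 1.** *Let $X$ have unit norm columns and let $\mu=0$. Then, for all $t>0$,*
$$\mathbb P(T_1>t)=\mathbb E\,g_t(\lambda_1).\tag{3}$$
*In particular, $\mathbb P(T_1>t)>e^{-t}$ for all $t\ge2$. There are absolute constants $c,C>0$ such that*
$$\sup_{t>0}\Big|\mathbb P(T_1>t)-e^{-t}\Big(1+\frac{t(t-2)}{2w^2}\Big)\Big|\le\frac C{w^4}\tag{4}$$
*and*
$$\frac c{w^2}\le\sup_{t>0}|\mathbb P(T_1>t)-e^{-t}|\le\frac C{w^2}.\tag{5}$$
*Hence, along any sequence of such matrices, $T_1\xrightarrow{d}\operatorname{Exp}(1)$ if and only if $w\to\infty$.*

*Remark 1.* By Sudakov's inequality, $w\to\infty$ as soon as there are $N\to\infty$ columns whose mutual distances are bounded below. LTTT's Theorem 2 asks for a stronger form of separation and for $N/\log p\to\infty$, which forces $n/\log p\to\infty$. No relation between $n$ and $p$ is needed here.

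*Remark 2.* For every standardized design, the $\operatorname{Exp}(1)$ test at the first step is liberal at all levels up to $e^{-2}\approx0.135$. By (4), the supremum in (5) is asymptotic to $(\sqrt2-1)e^{\sqrt2-2}/w^2$. Since $w^2\le2\log(2p)$, no design converges faster than $1/\log p$.

### 3.2. A general step

We now allow any $\mu$ and any column norms. In the following theorem, $E$ can be a single transition, or the event that the path leaves a given model by an entry.

**Theorem 2.** *Let $E$ be a union of pairwise disjoint null transitions, with $\mathbb P(E)>0$. For all $t,z>0$:*

*(a) $\mathbb P(T^\circ>t\mid E)\le\Psi(t)$. There is no $t$ at which $\Psi(t)$ can be replaced by a smaller number.*

*(b) $\mathbb P(T^\circ>t\mid E)\le\mathbb E[g_t(\sqrt R)\mid E]$, and $\mathbb E[T^\circ\mid E]\le1$.*

*(c) $\mathbb P\{T^\circ-(T^\circ)^2/(2R)>t\mid E\}\le e^{-t}$, and*
$$\mathbb P(T^\circ>t,\ R\ge z^2\mid E)\le\exp\{-t+t^2/(2z^2)\}.$$

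*(d) Consider any sequence of problems, with all laws taken conditionally on $E$. If $R\to\infty$ in probability, then $\limsup\mathbb P(T^\circ>t\mid E)\le e^{-t}$. Moreover,*
$$T^\circ\xrightarrow{d}\operatorname{Exp}(1)\quad\Longleftrightarrow\quad R\to\infty\text{ in probability and }\ \mathbb E[T^\circ\mid E]\to1 .$$

*Remark 3.* For $t\ge2$ we have $\Psi(t)=\mathbb P(\chi_1^2>t)$, by Theorem 1 with $p=1$. So the familiar cutoff $3.84$, which is far too liberal for $R$, gives a valid $5\%$ test for $T^\circ$ in every design. The $\operatorname{Exp}(1)$ cutoff has worst-case level $0.083$. Part (c) says that the exponential cutoff is nearly right when the observed $R$ is large, and it supplies a correction that makes this cutoff valid in all cases.

*Remark 4.* Summing (a) over all null transitions gives an unconditional statement about the whole path. The expected number of null entries with $T^\circ>t$ is at most $\Psi(t)$ times the expected number of null entries.

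For some designs, the event that step $k$ is null is itself a disjoint union of transitions.

**Corollary 1.** *Suppose that $\langle b,u_A\rangle<1$ for every model $A$ with $|A|\le k-1$ and every $b\in\mathcal X\setminus A$. Then $T_k=T_k^\circ$ whenever step $k$ exists. For every $\beta^*$, Theorem 2 applies to $T_k$, with $E$ the event that step $k$ exists and the preceding active set contains $\operatorname{supp}(\beta^*)$, provided $\mathbb P(E)>0$.*

This hypothesis is a uniform version of the condition of Azaïs and De Castro (2022). It holds automatically for $k=1$, and for $k=2$ when the columns have unit norm.

### 3.3. A fixed limiting model

We turn to the setting of LTTT's main theorem. Fix a model $A$ with $\mu\in\operatorname{span}(A)$, and let $V_A=\bigcup_aE(A,a)$. For each $a\in\mathcal X$ with $\langle a,u_A\rangle<1$, define
$$\tilde a=\frac{(I-P_A)a}{1-\langle a,u_A\rangle}.$$
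Then set
$$\Lambda=\max\Big\{0,\ \max_a\langle\tilde a,\varepsilon\rangle\Big\},\qquad \rho_A=\max_a\|\tilde a\|_2,\qquad w_A=\frac{\mathbb E\Lambda}{\rho_A}.$$
The number $w_A$ depends only on $X$ and $A$. For unit norm columns, $w_\varnothing=w$.

**Theorem 3.** *Let $1-q>0$ be the probability that step $k$ adds a column to $A$ and satisfies the sign condition. Then*
$$\mathbb P(T_k>t)\le q+\min\Big\{\Psi(t),\ e^{-t+2t^2/w_A^2}+e^{-w_A^2/8}\Big\}.\tag{6}$$
*Along any sequence of problems with $q\to0$, the following hold.*

*(a) $T_k\xrightarrow{d}\operatorname{Exp}(1)$ if and only if $w_A\to\infty$ and $\mathbb E[T^\circ\mid V_A]\to1$.*

*(b) Suppose also that step $k+1$ is a deletion with probability tending to zero, and that $\langle b,u_{A\cup\{a\}}\rangle\le1$ for all $b\in\mathcal X$ and all $a\notin\operatorname{span}(A)$ with $\langle a,u_A\rangle<1$. Then $T_k\xrightarrow{d}\operatorname{Exp}(1)$ if and only if $w_A\to\infty$.*

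*Remark 5.* Inequality (6) contains Theorem 3 of LTTT. Their assumption $\mathbb P(B)\to1$ implies $q\to0$. Their irrepresentable condition keeps the denominators $1-\langle a,u_A\rangle$ between two positive constants. Their variance conditions make the vectors $(I-P_A)X_i$, for $i$ in their set $S$, separated by a constant multiple of $\rho_A$. Sudakov's inequality then gives $w_A\ge c\sqrt{\log|S|}$, with $c$ depending only on their constants. So $|S|\to\infty$ suffices in place of $|S|/\log p\to\infty$, and their other two conditions on $S$ are not needed.

### 3.4. The global null

Under the global null, the original statistic $T$ can be controlled whether or not the sign condition holds. The proof moves $y$ along $u_{A'}$ instead of $\eta$. This also replaces $\sqrt R$ by the knot itself, which is large over a long initial stretch of the path.

**Theorem 4.** *Let $\mu=0$ and $\|X_j\|_2\le1$ for all $j$. For any union $E$ of pairwise disjoint transitions with $\mathbb P(E)>0$,*
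$$\mathbb P(T>t\mid E)\le\Psi(t),\qquad \mathbb P(T>t,\ \lambda_*\ge w/2\mid E)\le e^{-t+2t^2/w^2}.$$
*For every $k\le w^2/32$, we have $\mathbb P(\lambda_k<w/2)\le2e^{-w^2/32}$. If such a $k$ also satisfies the hypothesis of Corollary 1, then*
$$\mathbb P(T_k>t)\le e^{-t+2t^2/w^2}+2e^{-w^2/32}.\tag{7}$$

In particular, $\limsup\mathbb P(T_2>t)\le e^{-t}$ for every sequence of standardized designs with $w\to\infty$.

## 4. Three counterexamples

Each example rules out one way of strengthening Theorem 2. We write $e_j$ for the coordinate vectors.

**Example 1: high dimension does not give an exponential bound.** Let $\delta=1/p$ and $\theta=\sqrt{1-\delta^2}$. Take the $p$ unit norm columns
$$e_1,\qquad \theta e_1\pm\delta e_2,\qquad e_3,\dots,e_{p-1},$$
and $\mu=p^2e_1$. The only linear relation among the columns has coefficients $(2\theta,-1,-1)$. These do not sum to zero under any change of signs, so the columns are in general position. Clearly $w\to\infty$.

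With probability tending to one, $e_1$ enters first, and one of $\theta e_1\pm\delta e_2$ enters next, at $\lambda_2=(1+\theta)|y_2|/\delta$. Both coefficients then increase. The other member of the pair has inner product $(2\theta-1)\lambda$ with the residual and does not enter, so $\lambda_3=\max_{j\ge3}|y_j|$. Here $Z=|y_2|$ and $\omega=\delta/(1+\theta)$. Therefore
$$T_2=|y_2|\,(|y_2|-\omega\lambda_3)\xrightarrow{d}\chi_1^2 .$$
The null holds and $q\to0$, yet $\lim\mathbb P(T_2>t)>e^{-t}$ for all $t\ge2$.

**Example 2: one cannot condition on the step number.** Fix $c>0$ and let $M\to\infty$. Put
$$\gamma=\frac{c}{\sqrt2M},\qquad \theta=\frac{1+\gamma}2,\qquad \kappa=\sqrt{1-2\theta^2}.$$
Take the unit norm columns $e_1,e_2,e_3$ and $b=(\theta,\theta,-\kappa)$ in $\mathbb R^3$, with $\beta^*=(2M,M,0,0)$. No signed sum of the coordinates of $b$ equals $1$ for large $M$, so the columns are in general position.

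With probability tending to one, $e_1$ enters first, and the next to enter is either $e_2$, at $y_2$, or $b$, at $(\theta y_2-\kappa y_3)/(1-\theta)$. The null at step 3 holds exactly when $e_2$ wins, that is, when $y_3>\gamma y_2/\kappa$. This threshold tends to $c$ in probability.

On that event the residual is $(\lambda,\lambda,y_3)$ until $e_3$ enters at $\lambda_3=y_3$. It is then $(\lambda,\lambda,\lambda)$, and there are no more knots. So $T_3=T_3^\circ=y_3^2$. The null at step 3 has limiting probability $\bar\Phi(c)>0$, and
$$\mathbb P(T_3>t\mid\text{the null holds at step }3)\to1\qquad\text{for all } t<c^2 .$$
Since $c$ is arbitrary, no cutoff is valid for all designs under this conditioning.

**Example 3: $T^\circ$ cannot be replaced by $T$ when there is a signal.** Let $\delta\to0$. Take the linearly independent columns
$$a_1=2e_1+\delta e_2,\qquad a_2=e_1,\qquad a=\delta^2(e_3-e_1)-\delta e_2,\qquad \delta e_4,$$
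and $\mu=\delta^{-3}e_1-\delta^{-1}e_2$. Let $A=\{a_1,a_2\}$, whose span contains $\mu$. Then $u_A=e_1-e_2/\delta$, $\eta=e_3$ and $\omega=1$. The following statements hold with probability tending to one.

In model $A$, the coefficient of $a_1$ is $(\lambda-\tilde\lambda)/\delta^2$, where $\tilde\lambda=-\delta y_2\to1$. The coefficient of $a_2$ is of order $\delta^{-3}$ and positive for bounded $\lambda$, here and below. Since $\mathcal J_{A'}=(\delta|y_4|,\infty)$, Lemma 1 identifies $E(A,a)$ with $\{y_3>\tilde\lambda\}$, of limiting probability $\bar\Phi(1)$.

After $a$ enters, the coefficient of $a_1$ stays at $(y_3-\tilde\lambda)/\delta^2>0$, so the next knot is $\lambda=\delta|y_4|$. At this $\lambda$ the reduced path is in the model $C=\{-a_1,a_2\}$, with $u_C=e_1-3e_2/\delta$. The two fits differ by $-(2\lambda/\delta)e_2+(y_3-\lambda)e_3$, and so
$$T=2\tilde\lambda|y_4|/\delta+y_3(y_3-\delta|y_4|).$$
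Given this null transition, $T\to\infty$ in probability.

## 5. Discussion

The covariance test has a null theory that needs no conditions on the design beyond general position. Conditionally on the transition being tested, the optimal universal bound is (1). The exponential limit is the special case in which the ordinary chi-squared statistic diverges and no mean is lost to truncation.

One natural question remains open. Let $\mu=0$, let the columns have unit norm, and let $w\to\infty$. Is $\limsup\mathbb P(T_k>t)\le e^{-t}$ for each fixed $k$, with no further condition? We have proved this for $k\le2$, and for all $k$ under the hypothesis of Corollary 1. For $k\ge3$ in general, Theorem 4 controls each transition, but after deletions the same transition can occur at different step numbers. The examples of Section 4 all use a nonzero mean and do not decide this case.

## Appendix

We use three standard facts about $\varepsilon\sim N(0,I)$; see Boucheron, Lugosi and Massart (2013). If $f$ is 1-Lipschitz, then $\operatorname{Var}f(\varepsilon)\le1$. For such $f$, each of the events $\pm(f(\varepsilon)-\mathbb Ef(\varepsilon))\ge s$ has probability at most $e^{-s^2/2}$. Finally, Sudakov's inequality states that if $x_1,\dots,x_N$ have mutual distances at least $d$, then $\mathbb E\max_i\langle x_i,\varepsilon\rangle\ge c\,d\sqrt{\log N}$ for an absolute constant $c>0$.

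### A.1. Proof of Lemma 1

Let $A'=A\cup\{a\}$ be any model, and put $d=\|(I-P_A)a\|_2$. Since $P_Au_{A'}=u_A$ and $\langle a,u_{A'}\rangle=1$, we have $u_{A'}=u_A+\omega\eta$. Hence
$$r_A(\lambda)-r_{A'}(\lambda)=(Z-\omega\lambda)\eta,\tag{8}$$
and consequently
$$\lambda-\langle a,r_A(\lambda)\rangle=d(\omega\lambda-Z),\qquad[\beta_{A'}(\lambda)]_a=(Z-\omega\lambda)/d .\tag{9}$$

For $\lambda>0$, let $Q$ be the set of $b\in\mathcal X$ whose inner product with the lasso residual equals $\lambda$. General position implies that $Q$ is linearly independent [Tibshirani (2013)], and $Q$ contains the active model $A$. If $|Q\setminus A|\ge2$, then $y$ lies in
$$\operatorname{span}(Q)^\perp+\mathbb Ru_Q+\operatorname{span}(A),$$
which has dimension at most $n-1$. Discard these finitely many subspaces, and the hyperplanes $Z=0$ for all pairs $(A,a)$.

Now at each $\lambda>0$, either $Q=A$ and $\lambda$ is interior to the segment of $A$, or $Q=A\cup\{a\}$ for some $a$. By the KKT conditions and (8), the second case occurs for a given pair $(A,a)$ exactly when $\omega\lambda=Z$ and $\lambda\in\mathcal I_A\cap\mathcal J_{A'}$. By continuity, the model on each side of such a $\lambda$ is $A$ or $A'$. By (9), it can be $A$ only on the side where $\omega\lambda>Z$, and $A'$ only on the other side. So $\lambda$ is a knot, at which $a$ enters if $\omega>0$ and is deleted if $\omega<0$. This proves the description of $E(A,a)$.

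The intervals $\mathcal I_A$ and $\mathcal J_{A'}$ are functions of $P_Ay$ and $(I-P_{A'})y$. They are therefore functions of $y-Z\eta$, which is independent of $Z$. This gives the conditional law.

If the transition is step $k$, then $\tilde\lambda_k=\inf\mathcal I_A$ and $\lambda_{k+1}\ge\inf\mathcal J_{A'}$. Hence $L\le\omega\lambda^\circ\le Z$. On $[\lambda^\circ,\lambda_*]$ the full and reduced residuals are $r_{A'}$ and $r_A$, so (8) gives $T^\circ=Z(Z-\omega\lambda^\circ)$. Finally, $R=Z^2$ because $P_{A'}-P_A=\eta\eta^T$. ∎

### A.2. Proof of Lemma 2

The number $v$ in (2) solves $v(v-z)=t$. It follows that
$$\frac{v^2-z^2}2=t-\frac{t^2}{2v^2},\qquad \frac{\partial v}{\partial z}=\frac1{1+t/v^2}=v\,\frac{\partial v}{\partial t},\qquad z^2\le v^2\le z^2+2t .$$
With $x=t/v^2\in(0,1]$, we get
$$g_t(z)=\frac{\phi(v)}{\phi(z)}\,\frac{\partial v}{\partial z}=e^{-t}\,\frac{e^{tx/2}}{1+x}.\tag{10}$$
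We record some consequences for later use. We have $g_t(z)\le e^{-t/2}$. Also, $g_t(z)$ decreases in $t$, because $\phi(v)$ and $\partial v/\partial z=v/(2v-z)$ both do. Finally,
$$\int_0^\infty g_t(z)\,dt=\frac1{\phi(z)}\int_z^\infty v\phi(v)\,dv=1,\qquad g_2(z)\ge e^{-2}\{1+(z^2+4)^{-2}\}.\tag{11}$$
The last inequality uses $e^x/(1+x)\ge1+x^2/4$ on $[0,1]$.

(a) The event $W>t$ is the event $Z>v(t,L)$. In the integral for its probability, substitute $v(t,z)$ for the variable of integration. By (10),
$$\mathbb P(W>t)=\mathbb E\Big[g_t(Z)\,e^{m\{v(t,Z)-Z\}}\,1\{v(t,Z)<U\}\Big].$$
Since $m\le0$ and $v(t,Z)>Z$, this proves (a).

The law of $Z$ has a nonincreasing density with respect to the standard normal law truncated to $(L,\infty)$, so it is stochastically smaller than that law. The events in (b) and (c) are increasing in $Z$. We may therefore assume $m=0$ and $U=\infty$.

(b) By (a), we must show that
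$$H(L)=\int_L^\infty\{g_t(z)-\Psi(t)\}\,\phi(z)\,dz\le0 .$$
At $L=0$ we have $W\sim\chi_1^2$, so $H(0)\le0$. By (10), $\log g_t=-t+tx/2-\log(1+x)$ is convex in $x$, and at $x=0$ it equals $-t\le\log\Psi(t)$. So the set of $x\in[0,1]$ where $g_t\le\Psi(t)$ is an interval containing $0$. As $x$ decreases in $z$, there is a $z_0\in[0,\infty]$ such that the integrand is positive for $z<z_0$ and nonpositive for $z\ge z_0$. If $L\ge z_0$, then $H(L)\le0$ directly. If $L<z_0$, then $H(L)\le H(0)\le0$.

(c) We have $W-W^2/(2Z^2)=(Z^2-L^2)/2$. Since $e^{s^2/2}\bar\Phi(s)$ is decreasing,
$$\mathbb P\{(Z^2-L^2)/2>t\}=\bar\Phi\big(\sqrt{L^2+2t}\,\big)/\bar\Phi(L)\le e^{-t}.$$
The map $s\mapsto s-s^2/(2Z^2)$ is strictly increasing on $[0,Z^2]$, and this interval contains $W$. So $W>t$ and $Z\ge z$ together imply $W-W^2/(2Z^2)>t-t^2/(2z^2)$. This gives the second bound. ∎

### A.3. Proof of Theorem 1

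Take $A=\varnothing$, so that $\omega=1$, $Z=\lambda_1$ and $\mathcal I_A=(0,\infty)$. Because $\langle b,a\rangle<1$ for $b\ne a$, the interval $\mathcal J_{\{a\}}$ is a half-line $(L,\infty)$. Also $\mathcal I_{\{a\}}=(0,\lambda_1)$, so $\lambda_2=L$ and $T_1=Z(Z-L)$. Lemma 1 and the equality case of Lemma 2(a) give (3). For $t\ge2$ we have $e^{tx/2}>1+x$, so $g_t>e^{-t}$ by (10).

For (4), put $h(t)=e^{-t}t(t-2)/2$, a bounded function. On $[0,1]$, the second derivative of $x\mapsto e^{tx/2}/(1+x)$ is at most $2(1+t)^2e^{t/2}$ in absolute value. Also $0\le t/z^2-x\le2t^2/z^4$. Taylor's theorem therefore gives
$$|g_t(z)-e^{-t}-h(t)z^{-2}|\le Cz^{-4},$$
uniformly in $t$. Expanding $z^{-2}$ about $w$, we find for $z\ge w/2$ that
$$\Big|g_t(z)-e^{-t}-h(t)\Big\{\frac1{w^2}-\frac{2(z-w)}{w^3}\Big\}\Big|\le C\,\frac{1+(z-w)^2}{w^4}.$$
For $z<w/2$ the left side is bounded by an absolute constant, since $w\ge\sqrt{2/\pi}$. Now put $z=\lambda_1$. This variable has mean $w$ and variance at most $1$, and $\mathbb P(\lambda_1<w/2)\le e^{-w^2/8}$. Taking expectations proves (4).

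The upper bound in (5) follows from (4), and so does the lower bound for large $w$. For bounded $w$, (11) and Jensen's inequality give
$$\mathbb P(T_1>2)-e^{-2}\ge e^{-2}(\mathbb E\lambda_1^2+4)^{-2}\ge e^{-2}(w^2+5)^{-2}.$$
The final claim follows from (5), because weak convergence to a continuous law is uniform. ∎

### A.4. Proof of Theorem 2

On each null transition, Lemma 1 gives $T^\circ\le W=Z(Z-L)\le Z^2$, with $Z$ conditionally distributed as in Lemma 2. The tail bounds in (a)–(c) follow by averaging. For (c) we use again that $s-s^2/(2Z^2)$ increases on $[0,Z^2]$. The bound on the mean follows by integrating (b) and using (11).

For optimality in (a), take the first step under the global null. When $p=1$ we have $T_1\sim\chi_1^2$. For orthonormal columns with $p\to\infty$, Theorem 1 gives $\mathbb P(T_1>t)\to e^{-t}$.

For (d), let $S(t)=\mathbb P(T^\circ>t\mid E)$ and $G(t)=\mathbb E[g_t(\sqrt R)\mid E]$. Both functions are nonincreasing, $S\le G\le e^{-t/2}$, and by (11),
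$$\int_0^\infty(G-S)\,dt=1-\mathbb E[T^\circ\mid E].\tag{12}$$
If $R\to\infty$, then $G(t)\to e^{-t}$, which gives the first claim. If also $\mathbb E[T^\circ\mid E]\to1$, then (12) shows that $S\to e^{-t}$ in $L^1$, and hence pointwise by monotonicity.

Conversely, suppose that $S(t)\to e^{-t}$. Dominated convergence gives $\mathbb E[T^\circ\mid E]\to1$. By (12), $G\to e^{-t}$ in $L^1$, and so $G(2)\to e^{-2}$. By (11), $\mathbb E[(R+4)^{-2}\mid E]\to0$, so $R\to\infty$ in probability. ∎

### A.5. Proof of Corollary 1

By A.1, deleting $b$ can lead to a model $C$ only if $\langle b,u_C\rangle>1$. So every nonempty visited model of size at most $k-1$ is reached by an entry. By induction, such a model is reached at the step equal to its size. It follows that step $k$, if it exists, is an entry, and that it is the unique entry from a model of size $k-1$. The event $E$ is thus a disjoint union of null transitions.

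If $|A|=k-1$, apply (9) to each pair $(A\setminus\{b\},b)$. It shows that every coordinate of $\beta_A(\lambda)$ increases as $\lambda$ decreases. Hence $\tilde\lambda_k=0$ and $T_k=T_k^\circ$. ∎

### A.6. Proof of Theorem 3

Since $\mu\in\operatorname{span}(A)$, we have $\langle\tilde a,y\rangle=\langle\tilde a,\varepsilon\rangle$. On $E(A,a)$, the knot $\lambda_*$ is the lower endpoint of $\mathcal J_A$. So $\lambda_*=\Lambda$, the column $a$ attains the maximum in $\Lambda$, and
$$\sqrt R=\Lambda/\|\tilde a\|_2\ge\Lambda/\rho_A .\tag{13}$$
The variable $\Lambda/\rho_A$ is a 1-Lipschitz function of $\varepsilon$ with mean $w_A$. It is therefore below $w_A/2$ with probability at most $e^{-w_A^2/8}$. Now (6) follows from Theorem 2(a) and (c), with $E=V_A$ and $z=w_A/2$.

(a) As $q\to0$, the law of $T_k$ and the law of $T^\circ$ given $V_A$ merge in total variation. By Theorem 2(d), it suffices to show that $R\to\infty$ if and only if $w_A\to\infty$. One direction follows from (13).

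For the other, suppose that $w_A\le w_0$ along a subsequence, and rescale the vectors $\tilde a$ so that $\rho_A=1$. Let $\Lambda'$ be defined like $\Lambda$, but using only the vectors with $\|\tilde a\|_2\le1/2$. It is $\frac12$-Lipschitz with mean at most $w_0$. For $K>w_0$,
$$\mathbb P(\Lambda\ge K)\ge\bar\Phi(K),\qquad \mathbb P(\Lambda>2K)\le e^{-(2K-w_0)^2/2},\qquad \mathbb P(\Lambda'\ge K)\le e^{-2(K-w_0)^2}.$$
Fix $K$, depending only on $w_0$, so large that the last two bounds sum to at most $\bar\Phi(K)/2$. With probability at least $\bar\Phi(K)/2$, we then have $\Lambda\le2K$ and the maximizing vector has norm greater than $1/2$. On the intersection of this event with $V_A$, (13) gives $R\le16K^2$. Since $\mathbb P(V_A)\to1$, $R$ does not diverge.

(b) Necessity follows from (a), so assume $w_A\to\infty$. For each $a\notin\operatorname{span}(A)$ with $\langle a,u_A\rangle<1$, let
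$$F_a=\{Z_a/\omega_a\in\mathcal J_{A\cup\{a\}}\},$$
where the subscript records the dependence on $a$. On $F_a$, the column $a$ is the unique maximizer in $\Lambda$. So these events are disjoint, and $Z_a\ge\Lambda/\rho_A$ on $F_a$.

By hypothesis, $\mathcal J_{A\cup\{a\}}$ is either empty or a half-line $(\ell_a,\infty)$. It is independent of the standard normal variable $Z_a$. With $W_a=Z_a(Z_a-\omega_a\ell_a)$, Lemma 2(a) gives
$$\mathbb P(F_a,\ W_a>t)=\mathbb E[g_t(Z_a);F_a].$$
With probability tending to one, some $F_a$ occurs, $\lambda_k^\circ=\lambda_{k+1}=\ell_a$, and $T_k=W_a$. Summing over $a$ and using $\Lambda/\rho_A\to\infty$ gives $\mathbb P(T_k>t)\to e^{-t}$. ∎

### A.7. Proof of Theorem 4

Fix a transition. Let $u=u_{A'}$ and $Z'=\langle u,y\rangle/\|u\|_2$, a standard normal variable. Replacing $y$ by $y+\theta u$ has three effects: $Z/\omega$ increases by $\theta$, the interval $\mathcal J_{A'}$ is unchanged, and the vector $\beta_A(Z/\omega)$ is unchanged. So, given the component of $y$ orthogonal to $u$, the event $E(A,a)$ is either empty or equal to $\{Z/\omega\in\mathcal J_{A'}\}$.

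For any model $C$, writing $y=r_C(\lambda)+X_C\beta_C(\lambda)$ gives
$$\langle y,u_C\rangle=\lambda\|u_C\|_2^2+\mathbf 1^T\beta_C(\lambda).\tag{14}$$
Take $C=A'$ and $\lambda=\lambda_*$. On $E(A,a)$ this gives $Z'=\|u\|_2\lambda_*+c_0$, where $c_0=\|\beta_A(\lambda_*)\|_1/\|u\|_2\ge0$ is fixed by the conditioning. Hence $Z'$ is conditionally a standard normal truncated to an interval with lower endpoint
$$L'=\|u\|_2\inf\mathcal J_{A'}+c_0\ge0 .$$
Also $Z'\ge\lambda_*$, because $1=\langle a,u\rangle\le\|u\|_2$.

On a segment of the reduced path with model $C$, the derivative of $\langle y,\tilde y(\lambda)\rangle$ is $-\langle y,u_C\rangle$, which is nonpositive by (14). So this function is nonincreasing in $\lambda$. The two fits agree at $\lambda_*$. If the transition is step $k$, it follows that
$$T\le\langle y,\hat y(\lambda_{k+1})-\hat y(\lambda_*)\rangle=(\lambda_*-\lambda_{k+1})\|u\|_2Z'\le Z'(Z'-L').$$
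The first two bounds of the theorem now follow from Lemma 2(b) and (c).

Next fix $\lambda=w/2$, which is almost surely not a knot. Condition on the model at $\lambda$ being $C$, with $|C|=j\ge1$. Since $\mathcal J_C$ is independent of $\beta_C(\lambda)$, the latter has density proportional to
$$\exp\{-\lambda\mathbf 1^T\beta-\|X_C\beta\|_2^2/2\}$$
on the positive orthant. Given its direction, $s=\lambda\|\beta_C(\lambda)\|_1$ has density proportional to $s^{j-1}e^{-s}$ times a decreasing function. So $s$ is stochastically smaller than a $\operatorname{Gamma}(j)$ variable, and its conditional probability of exceeding $x$ is at most $2^je^{-x/2}$.

The KKT conditions and the bound on the column norms give
$$\lambda_1=\|X^Ty\|_\infty\le\lambda+\|\hat\beta(\lambda)\|_1 .$$
If $\lambda_k<w/2$ and $\lambda_1\ge3w/4$, then $1\le j<k$ and $s\ge w^2/8$. Therefore, for $k\le w^2/32$,
$$\mathbb P(\lambda_k<w/2)\le\mathbb P(\lambda_1<3w/4)+2^ke^{-w^2/16}\le2e^{-w^2/32}.$$
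Under the hypothesis of Corollary 1, the event that step $k$ exists is a disjoint union of transitions, by A.5. This gives (7). ∎
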